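\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On progressions of uncoloured midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that part of $\{1,\dots,N\}$ is coloured with $k$ colours, that at least a tenth of it is left uncoloured, and that no uncoloured point is the midpoint of two points of the same colour. We show that for $N$ large in terms of $k$, the uncoloured set contains an arithmetic progression of length $N^{c/k}$. This is optimal up to the absolute constant $c$, and it determines the order of the exponent in a problem of Ko\'sciuszko, who had obtained the exponent $\exp(-O(k\log\log k))$. For the same problem in $\F_p^n$ we find an uncoloured affine subspace of codimension $O_p(k)$, which is again optimal. The proofs combine almost-periodicity and the polynomial Freiman--Ruzsa theorem with an extremal choice of coset.
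\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a subset of an abelian group. A \emph{midpoint $k$-colouring} of $X$ is a partition
\[
X=A_1\cup\dots\cup A_k\cup R
\]
such that $x+y\neq 2r$ whenever $x,y$ lie in the same class $A_i$ and $r\in R$. We call the $A_i$ the colours, allowing them to be empty, and we call $R$ the uncoloured set.

The notion goes back to a question of Roth, who asked how many even numbers can fail to be a sum of two distinct integers of the same colour when all of $[N]=\{1,\dots,N\}$ is $k$-coloured. Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} showed that there are $O(N^{1-2^{-k-1}})$ of them. Their argument uses the fact that the forbidden midpoints are themselves coloured. Ko\'sciuszko \cite{K} recently proposed the variant above, in which they are not. The set $R$ may then be large, and the problem \cite[Problems 3 and 4]{K} is to determine how much structure it must contain. The best bounds known are his.

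\begin{theorem}[Ko\'sciuszko]\label{thm:K1}
In a midpoint $k$-colouring of $[N]$ with $|R|\geq N/10$, the set $R$ contains an arithmetic progression of length at least $N^{\exp(-O(k\log\log 2k))}$.
\end{theorem}

\begin{theorem}[Ko\'sciuszko]\label{thm:K2}
In a midpoint $k$-colouring of $\F_3^n$ with $|R|\geq 3^n/10$, the set $R$ contains an affine subspace of codimension $O(k^2)$.
\end{theorem}

The following two examples, essentially from \cite{K}, limit what can be true. Take $k$ distinct odd primes between $M=N^{1/(k+1)}$ and $2M$, and colour an integer by the first of them which divides it, if there is one. Then $|R|=(1-o(1))N$ as $N\to\infty$. A progression in $R$ of length at least $2M$ would have its difference divisible by all $k$ primes, so there is none. In $\F_p^n$, take $k$ disjoint blocks of $\lceil\log_p 2k\rceil$ coordinates, and colour a vector by the first block on which it vanishes. Then $R$ has density at least $1/2$. An affine subspace inside $R$ satisfies a nontrivial linear equation on every block, so its codimension is at least $k$.

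Our first result says that the exponent of the first example is exactly right when the coloured set is sparse, as it is in that example.

\begin{theorem}\label{thm:sparse}
For every $k\geq1$ there exist $\eps_k,\delta_k>0$ such that, in a midpoint $k$-colouring of $[N]$ with $|R|\geq(1-\eps_k)N$, the set $R$ contains an arithmetic progression of length at least $\delta_kN^{1/(k+1)}$.
\end{theorem}

Our main result removes the sparseness assumption at the price of a factor in the exponent which does not depend on $k$.

\begin{theorem}\label{thm:main}
There exists an absolute constant $c>0$ such that the following holds for $k\geq1$ and $\rho\in(0,1)$. In a midpoint $k$-colouring of $[N]$ with $|R|\geq\rho N$, the set $R$ contains an arithmetic progression of length at least
\[
N^{c/(k\log 2\rho^{-1})}\quad\text{if}\quad N\geq N_0(k,\rho).
\]
\end{theorem}

Thus, if $c_k$ is the supremum of the exponents that can be guaranteed for $|R|\geq N/10$ and all large $N$, then
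\[
\frac{c}{k}\leq c_k\leq\frac1{k+1}.
\]
The same method gives the correct order in finite fields.

\begin{theorem}\label{thm:field}
Let $p$ be an odd prime. In a midpoint $k$-colouring of $\F_p^n$ with $|R|\geq\rho p^n$, the set $R$ contains an affine subspace of codimension $O_p(k\log2\rho^{-1})$.
\end{theorem}

We keep two ingredients of \cite{K}. The first is that a single Fourier coefficient gives $R$ a density increment. The second is that the largest colour has small doubling, so that very sparse colours can be removed one at a time.

Two difficulties remain. As observed in \cite{K}, the increment loses a factor $2^d$ on a Bohr set of rank $d$. We avoid this by passing to a compact limit group on which halving is an automorphism. Moreover, the increments alone need about $k\log k$ dimensions to make the coloured set polynomially sparse in $k$, which is already too many. We therefore choose a coset minimizing a potential which weighs the codimension against both the coloured density and the number of colours. If any colour survived on this coset, then either one colour could be removed, or nearly so, at the cost of one dimension, or the sumsets of some $j$ colours would overlap so much that half of those colours could be removed at the cost of $O(j)$ dimensions.

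Section~\ref{sec:notation} fixes notation and Section~\ref{sec:prelim} records standard facts. We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:rect}. Section~\ref{sec:compact} sets up the tools for Section~\ref{sec:proof}, which contains the main argument and the proof of Theorem~\ref{thm:field}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:integers}, and Section~\ref{sec:remarks} describes what is left open.

\section{Notation}\label{sec:notation}

\textit{Groups and sets.} Compact abelian groups $G$ are assumed metrizable, and $m$ denotes the Haar probability measure. We only form sumsets of $\sigma$-compact sets, so that they are measurable. We write $nA$ for the $n$-fold sumset of $A$, and $\mu_A=m(A)^{-1}1_A$.

\textit{Fourier analysis.} The dual group $\wh G$ is written additively, and $\wh f(\gamma)=\int f\overline\gamma\,dm$. Convolutions and $L^q$-norms are taken with respect to $m$. In particular $\sum_\gamma|\wh{\mu_A}(\gamma)|^2=1/m(A)$. We write $e(t)=e^{2\pi it}$.

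\textit{Progressions.} A \emph{box} in $\Z^d$ is a product of nonempty finite intervals. A \emph{progression of rank $d$} is the image of such a box under an affine map which is injective on the box. Sides of length one are allowed. A progression $Q\subset\Z$ of rank $d$ contains an arithmetic progression of length at least $|Q|^{1/d}$. A midpoint colouring of a progression pulls back to a midpoint colouring of its box.

\textit{Constants.} The letters $c,C$ denote positive constants which may change from line to line. They are absolute, except that they may depend on $p$ when we work in $\F_p^n$.

\section{Preliminaries on progressions and sumsets}\label{sec:prelim}

\begin{lemma}[Progressions in convex bodies]\label{lem:mink}
Let $\Lambda\subset\R^d$ be a lattice and let $B$ be a symmetric convex body. Then $B\cap\Lambda$ contains a progression of rank $d$ and size at least $(2d)^{-d}\vol(B)/\det\Lambda$.
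\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be independent lattice vectors attaining the successive minima $\lambda_j$ of $B$. The sums $\sum n_jv_j$ with $|n_j|\leq1/(d\lambda_j)$ lie in $B$ and number at least $\prod(d\lambda_j)^{-1}$. Now apply Minkowski's second theorem.
\end{proof}

\begin{lemma}[Sumset inequalities]\label{lem:PR}
Let $X,Y,Z$ be nonempty $\sigma$-compact subsets of a compact abelian group.
\begin{enumerate}
\item If $0<m(X+Y)\leq Km(X)$, then $m(nY-n'Y)\leq K^{n+n'}m(X)$ for all $n,n'\geq0$.
\item We have $m(X-Z)\,m(Y)\leq m(X-Y)\,m(Y-Z)$.
\end{enumerate}
\end{lemma}

The first part is the Pl\"unnecke--Ruzsa inequality, proved for compact groups in \cite{CGR}. The second is Ruzsa's triangle inequality, and holds because $1_{X-Y}*1_{Y-Z}\geq m(Y)$ on $X-Z$.

The next statement combines the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}, which passes to a subset of proportion $K^{-C}$ and doubling $K^C$, with the theorems of Gowers, Green, Manners and Tao. These are \cite[Theorem 1.3]{GGMT1} for $\Q$ and the main result of \cite{GGMT2} for $\F_p$. They provide an affine subspace, of which we take the linear span.

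\begin{lemma}[Polynomial Freiman--Ruzsa theorem]\label{lem:PFR}
Let $K\geq2$, and let $\Delta$ be a finite nonempty subset of a vector space over $\Q$ or $\F_p$ in which $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ has at least $|\Delta|^3/K$ solutions. Then there is a linear subspace $\Gamma$ with $|\Delta\cap\Gamma|\geq K^{-C}|\Delta|$, such that $\dim\Gamma\leq C\log K$ in the case of $\Q$, and $|\Gamma|\leq p|\Delta|$ in the case of $\F_p$.
\end{lemma}

\section{The rectification approach}\label{sec:rect}

In this section we prove Theorem~\ref{thm:sparse}. We begin with the rectification argument of Green and Ruzsa \cite{GR}, which we need in a general compact group.

\begin{lemma}[Rectification]\label{lem:rect}
Let $K\geq2$, and let $A$ be a $\sigma$-compact subset of a compact abelian group with $m(A-A)\leq Km(A)$ and $0<m(A)\leq\exp(-K^C)$. Then there are a character $\gamma\neq0$ and a unit complex number $\zeta$ such that $|\gamma-\zeta|\leq\frac12$ on $A$, while $|\gamma-\zeta|\geq1$ on a set of measure at least $\frac13$.
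\end{lemma}

\begin{proof}
Let $D=A-A$. Choose a maximal set $X\subset2D$ for which the translates $x+A$, $x\in X$, are disjoint. Then $2D\subset X+D$, and $|X|\leq K^5$ by Lemma~\ref{lem:PR}. Hence $nD\subset(n-1)X+D$ and $m(nD)\leq n^{K^5}m(D)$. Take $n=\lceil K^{20}\rceil$. The $n$-fold convolution of $\mu_D$ is supported on $nD$, so Cauchy--Schwarz and the bound on $m(A)$ give
\[
\sum_{\gamma\neq0}|\wh{\mu_D}(\gamma)|^{2n}\geq\frac{n^{-K^5}}{m(D)}-1\geq\frac{n^{-K^5}}{2m(D)}.
\]
By Parseval, some $\gamma\neq0$ has $|\wh{\mu_D}(\gamma)|^{2n-2}\geq\frac12n^{-K^5}$, whence $|\wh{\mu_D}(\gamma)|\geq1-1/(32K)$. Thus $\int|\gamma-\zeta_0|^2\mu_D\leq1/(16K)$ for some $\zeta_0$ of modulus one. For $x\in A$ we have $A-x\subset D$, and therefore
\[
\int|\gamma(y)-\zeta_0\gamma(x)|^2\mu_A(y)\,dy\leq\tfrac1{16}.
\]
The triangle inequality gives $|\gamma(x)-\gamma(x')|\leq\frac12$ for all $x,x'\in A$. Let $\zeta$ be any value of $\gamma$ on $A$. The function $\operatorname{Re}\overline\zeta\gamma$ has mean zero and is at least $-1$, so it is at most $\frac12$ on a set of measure at least $\frac13$. On that set $|\gamma-\zeta|\geq1$.
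\end{proof}

\begin{lemma}[Avoiding a set of small doubling]\label{lem:avoid}
For $d\geq1$ and $K\geq2$ there exist $\eps(d,K)>0$ and $\delta(d)>0$ with the following property. If $Q\subset\Z^d$ is a box and $A\subset Q$ is nonempty, with $|A+A|\leq K|A|$ and $|A|\leq\eps(d,K)|Q|$, then $Q\setminus A$ contains a progression of rank $d+1$ and size at least $\delta(d)|Q|$.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_d$ be the side lengths of $Q$. Reduction maps $Q$ bijectively onto $\prod\Z/n_j\Z$, and the image of $A$ has at most $K^2|A|$ differences. Lemma~\ref{lem:rect} gives $\zeta$ and a character, which we write on $\Z^d$ as $\gamma(x)=e(\theta\cdot x)$.

Put $t_j=\lfloor n_j/8d\rfloor$. At most a quarter of the points of $Q$ have, for some $j$, their $j$-th coordinate among the first or last $t_j$ values. We may therefore pick a point $x\in Q$ which is not of this kind and has $|\gamma(x)-\zeta|\geq1$. Consider the body
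\[
B=\{(v,w)\in\R^d\times\R:\ |v_j|\leq t_j+\tfrac12\text{ for all }j,\ \ |\theta\cdot v-w|\leq\tfrac1{20}\},
\]
of volume at least $(8d)^{-d}|Q|/10$. The map $(v,w)\mapsto x+v$ is injective on $B\cap\Z^{d+1}$. Its values there lie in $Q$ and satisfy $|\gamma-\zeta|\geq1-\pi/10>\frac12$, so they avoid $A$. Lemma~\ref{lem:mink} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:sparse}
For $d\geq1$ and $k\geq0$ there exist $\eps,\delta>0$ such that, in a midpoint $k$-colouring of a progression $Q$ of rank $d$ with $|Q\setminus R|\leq\eps|Q|$, the set $R$ contains a progression of rank $d+k$ and size at least $\delta|Q|$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $d$ at once. There is nothing to prove if $R=Q$, and in particular if $k=0$. We may assume that $Q$ is a box. Among the intersections of a colour with a class modulo $2\Z^d$, let $A=A_i\cap Q_0$ be the largest, where $Q_0$ is the part of $Q$ in that class. The midpoints of pairs from $A$ are integer points of $Q\setminus R$, so
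\[
|A+A|\leq|Q\setminus R|\leq2^dk|A|.
\]
The set $Q_0$ is an affine copy of a box, and $|Q_0|\geq3^{-d}|Q|$. If $\eps$ is small, Lemma~\ref{lem:avoid} gives a progression $Q'\subset Q_0\setminus A_i$ of rank $d+1$ and size at least $3^{-d}\delta(d)|Q|$. It carries a midpoint $(k-1)$-colouring whose coloured proportion is at most $3^d\eps/\delta(d)$. For small $\eps$ the induction hypothesis applies to it.
\end{proof}

Theorem~\ref{thm:sparse} follows from the case $d=1$.

\section{Preliminaries on compact vector spaces}\label{sec:compact}

The following setting covers both $\F_p^n$ and the limit groups of Section~\ref{sec:integers}.

\begin{definition}[Compact vector space]
A \emph{compact vector space} is a compact abelian group $G$ whose dual is either a finite vector space over $\F_p$, with $p$ odd, or a countable vector space over $\Q$. A \emph{subspace} of $G$ is the annihilator $V=\Gamma^\perp$ of a finite-dimensional linear subspace $\Gamma\subset\wh G$, and $\codim V=\dim\Gamma$. A \emph{coset} is a translate of a subspace.
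\end{definition}

There are countably many subspaces. Each of them is a compact vector space, its subspaces are subspaces of $G$, and codimensions add. The map $x\mapsto x/2$ is a measure-preserving automorphism of $G$ and of every subspace. The \emph{density} of a set in a coset refers to the invariant probability measure of that coset.

The first tool is the almost-periodicity lemma of Croot and Sisask \cite{CS}, combined with Chang's lemma \cite{Chang} as in Sanders \cite{Sanders} and Croot, {\L}aba and Sisask \cite{CLS}. We recall the proof, as our groups may be infinite.

\begin{lemma}[Almost-periodicity]\label{lem:AP}
Let $G$ be a compact vector space, let $B\subset G$ have measure $b>0$, let $g:G\to[0,1]$ be measurable and let $q\geq2$. Put $F=g*\mu_B$. There is a subspace $V$ of codimension at most $Cq(\log2b^{-1})^3$ such that
\[
\|F(\cdot+v)-F\|_q\leq\tfrac1{60}\qquad(v\in V).
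\]
\end{lemma}

\begin{proof}
Let $n=\lceil C\log2b^{-1}\rceil$, $\eta=1/(240n)$ and $s=\lceil Cq\eta^{-2}\rceil$. Call $y\in B^s$ good if $\|F-s^{-1}\sum_jg(\cdot-y_j)\|_q\leq\eta/2$. By the Marcinkiewicz--Zygmund and Markov inequalities, the good tuples have measure at least $b^s/2$ in $G^s$. By averaging there is $y\in G^s$ such that
\[
X=\{t\in G:\ y+(t,\dots,t)\text{ is good}\}
\]
has measure at least $b^s/2$. For $t,t'\in X$ we have $\|F(\cdot+t-t')-F\|_q\leq\eta$. Hence $\|F*\lambda-F\|_q\leq1/240$, where $\lambda$ is the $n$-fold convolution of $\mu_X*\mu_{-X}$.

Let $\Gamma$ be the span of the characters with $|\wh{\mu_X}(\gamma)|\geq\frac12$, and choose a basis $\gamma_1,\dots,\gamma_d$ among them. These are independent random variables on $G$ with mean zero. For suitable unit coefficients $\zeta_j$, the function $Z=\operatorname{Re}\sum\zeta_j\gamma_j$ has mean at least $d/2$ on $X$. The inequalities of Jensen and Hoeffding give $m(X)e^{d/4}\leq\int e^{Z/2}\leq e^{d/8}$. Thus $d\leq8\log(1/m(X))\leq Cq(\log2b^{-1})^3$.

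Finally, $\sum|\wh F|\leq b^{-1/2}$ by Cauchy--Schwarz, and $|\wh\lambda|\leq4^{-n}$ outside $\Gamma$. Translation by $v\in\Gamma^\perp$ therefore changes $F*\lambda$ by at most $2\cdot4^{-n}b^{-1/2}\leq1/120$ at every point. The triangle inequality concludes the proof.
\end{proof}

The second tool says that a set of small doubling, and any set commensurable with it, misses most cosets of a subspace of small codimension. The energy estimate in the proof is that of Shkredov \cite{Shkredov}.

\begin{lemma}[Separation]\label{lem:sep}
Let $A$ be a $\sigma$-compact subset of a compact vector space, of measure $a>0$, with $m(A-A)\leq Ka$ and $K\geq2$. For every $\theta\in[a,1]$ there is a subspace $V$ of codimension at most $C\log(K/\theta)$ such that, for every $\sigma$-compact set $X$,
\[
m(X+V)\leq K^C\,\theta\,\frac{m(X+A)}{a}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=\{\gamma:|\wh{\mu_A}(\gamma)|^2\geq1/(2K)\}$. We have $\sum|\wh{\mu_A}|^2=1/a$, and $\sum|\wh{\mu_A}|^4\geq1/(Ka)$ by Cauchy--Schwarz. It follows that
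\[
1/(2Ka)\leq|\Delta|\leq2K/a.
\]
For suitable unit coefficients, $P=\sum_{\gamma\in\Delta}\zeta_\gamma\gamma$ satisfies
\[
(2K)^{-1/2}|\Delta|\leq\Big|\int P\mu_A\Big|\leq a^{-1/4}\|P\|_4.
\]
The number of additive quadruples in $\Delta$ is thus at least $\|P\|_4^4\geq|\Delta|^3/(8K^3)$. Let $\Gamma$ be given by Lemma~\ref{lem:PFR}, put $W=\Gamma^\perp$, and let $a(x)$ be the density of $A$ in $x+W$. Then
\[
\int a(x)^2\,dx=a^2\sum_{\gamma\in\Gamma}|\wh{\mu_A}(\gamma)|^2\geq K^{-C}a,
\]
so $a(x_0)\geq K^{-C}$ for some $x_0$. Consequently $X+A$ has density at least $K^{-C}$ in every coset of $W$ contained in $X+x_0+W$, and
\[
m(X+W)\leq K^Cm(X+A).
\]
Over $\Q$ we take $V=W$. Over $\F_p$ we have $|\Gamma|\leq2pK/a$. We take any $V\supset W$ whose codimension is the smaller of $\codim W$ and $\lceil\log_p(2pK/\theta)\rceil$. Then $W$ has index at most $\theta/a$ in $V$, and the result follows.
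\end{proof}

\begin{lemma}[Popular midpoints]\label{lem:pop}
Let $A,T$ be measurable subsets of a compact vector space, with $a=m(A)>0$, and let $A_*$ be nonempty and $\sigma$-compact. Suppose that for every $x\in A_*$ we have $(x+y)/2\in T$ for at least three quarters of the $y\in A$. Then $a\leq\frac43m(T)$ and $m(A_*-A_*)\leq2m(T)^2/a$.
\end{lemma}

\begin{proof}
The first bound is clear. For $x,x'\in A_*$, at least half of the $y\in A$ work for both points. Hence $m(T\cap(T+v))\geq a/2$ for $v=(x-x')/2$. The integral of the left-hand side over all $v$ is $m(T)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:field}}\label{sec:proof}

Theorem~\ref{thm:field} is the case $G=\F_p^n$, $\cN=\varnothing$ of the next proposition.

\begin{proposition}[Main proposition]\label{prop:main}
Let $A_1,\dots,A_k,R$ be disjoint $\sigma$-compact subsets of a compact vector space $G$ whose union has full measure. Suppose that $m(R)\geq\rho>0$ and that $(A_i+A_i)/2$ is disjoint from $R$ for every $i$. Let $\cN$ be a Borel null set. Then there is a coset of codimension at most $Ck\log2\rho^{-1}$ in which $\cN$ and all the $A_i$ have density zero.
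\end{proposition}

\begin{proof}
We may assume that $\cN$ contains the points outside $R\cup\bigcup A_i$. Call a coset \emph{admissible} if $\cN$ has density zero in it. By Fubini's theorem, when an admissible coset is split into cosets of a smaller subspace, almost all of them are admissible. Translations preserve midpoints, so we may at any time replace $G$ by an admissible coset. For a coset $U$, we write $a_i(U)$ for the density of $A_i$ in $U$, and $\sigma(U)=\sum_ia_i(U)$. By adding empty colours, we may assume that $k$ exceeds a large constant.

\smallskip
\textit{The initial increments.} This step is as in \cite{K}. The largest colour $A$ has measure $a\geq\sigma(G)/k$. If $a>0$, then
\[
0=\iint\mu_A(x)\mu_A(y)1_R\Big(\frac{x+y}2\Big)dx\,dy=\sum_\gamma\wh{1_R}(\gamma)\,\wh{\mu_A}(-\gamma/2)^2.
\]
By Parseval, some $\gamma\neq0$ has $|\wh{1_R}(\gamma)|\geq a\,m(R)$. The density of $R$ is therefore at least $(1+a/2)m(R)$ in some admissible coset of codimension one. After at most $Ck\log2\rho^{-1}$ repetitions the coloured density is at most $e^{-98}$. It now suffices to treat the case $\sigma(G)\leq e^{-98}$, and to find a coset of codimension $O(k)$.

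\smallskip
\textit{An extremal coset.} On $[0,1]$ define
\[
\varphi(t)=1_{t>0}+\min(1,k^3t),\qquad h(t)=\frac1{\log(e^2/t)},\qquad h(0)=0.
\]
The function $h$ and both terms of $\varphi$ are concave. Let $\kappa\in(0,\frac18)$ be a small constant, to be chosen at the end. No other constant in the argument will depend on it. For admissible $U$ put
\[
\Phi(U)=\sum_{i=1}^k\varphi(a_i(U))+100k\,h(\sigma(U))+\kappa\codim U.
\]
As $\Phi(G)\leq3k$, there is an admissible $U$ with $\Phi(U)\leq\min(3k,\inf\Phi+\kappa)$. Its codimension is at most $3k/\kappa$, so it is enough to prove that $\sigma(U)=0$.

Suppose not. Rename $U$ as $G$, measuring densities and codimensions relative to it, and write
\[
\sigma=\sigma(G),\qquad u=\log(e^2/\sigma),\qquad\alpha=\sigma/k,\qquad L=\log(1/\alpha).
\]
Then $33\leq u\leq L$, and $L\geq\log k$ is large. Call a colour \emph{large} if its measure is at least $\alpha/2$. The large colours have total measure at least $\sigma/2$.

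We use extremality through the following refinements. Let $W\subset V$ be subspaces and let $E$ be a measurable union of cosets of $V$. Put $U_x=x+W$ for $x\in E$, and $U_x=x+V$ otherwise. Let $s=\int\codim U_x\,dx$. In all but one of our applications $W=V$. The functions $a_i(U_x)$ have means $m(A_i)$, so by concavity the quantities
\[
d_i=\varphi(m(A_i))-\int\varphi(a_i(U_x))\,dx,\qquad d_0=h(\sigma)-\int h(\sigma(U_x))\,dx
\]
are nonnegative. Almost every $U_x$ is admissible, so extremality gives $\sum_{i\geq1}d_i+100kd_0\leq\kappa(s+1)$. In particular,
\begin{equation}\label{eq:colours}
\sum_{i=1}^kd_i\leq\kappa(s+1).
\end{equation}
Note that when $m(A_i)>0$, the number $d_i$ is at least the measure of the set of $x$ for which $U_x$ misses $A_i$.

Next, $d_0$ is the mean of $D(\sigma(U_x))$, where $D(t)=h(\sigma)+h'(\sigma)(t-\sigma)-h(t)\geq0$. We have $h'(\sigma)=1/(\sigma u^2)$, and $h'(t)\leq h'(\sigma)/2$ for $t\geq4\sigma$. Hence $D(t)\geq h'(\sigma)t/4$ for $t\geq8\sigma$, and
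\begin{equation}\label{eq:heavy}
\int_{\{x\,:\,\sigma(U_x)\geq8\sigma\}}\sigma(U_x)\,dx\leq u^2(s+1)\alpha.
\end{equation}
We shall derive a contradiction from \eqref{eq:colours} and \eqref{eq:heavy}.

\smallskip
\textit{Applying almost-periodicity.} Let $A$ be a large colour, of measure $a$. The function
\[
F(x)=\int1_R\Big(\frac{x+y}2\Big)\mu_A(y)\,dy
\]
vanishes on $A$. Apply Lemma~\ref{lem:AP} with $g(z)=1_R(z/2)$, $B=-A$ and $q=\lceil6L\rceil$, obtaining a subspace $V_0$ of codimension at most $CL^4$.

Let $W\subset V_0$ be any subspace, and let $F_W(x)$ be the mean of $F$ on $x+W$. Since $\|F_W-F\|_q\leq1/60$, the points of $A$ at which $F_W>1/20$ have measure at most $3^{-q}\leq\alpha^6$. So there is a compact $A_W\subset A$ with $m(A\setminus A_W)\leq\alpha^5$ on which $F_W\leq1/20$. Let $S_W$ be the union of the cosets of $W$ in which $R$ has density less than $\frac12$. The value $F_W(x)$ is the mean over $y\in A$ of the density of $R$ in $(x+y)/2+W$. By Markov's inequality,
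\begin{equation}\label{eq:pop}
\frac{x+y}2\in S_W\ \text{ for at least }\tfrac9{10}\text{ of the }y\in A\qquad(x\in A_W).
\end{equation}
For almost every $z\in S_W$ we have $\sigma(z+W)>\frac12\geq8\sigma$. Applying \eqref{eq:heavy} to the cosets of $V_0$ therefore gives $m(S_{V_0})\leq L^7\alpha$. Writing $A'=A_{V_0}$, we deduce from Lemma~\ref{lem:pop} that
\begin{equation}\label{eq:core}
\alpha/4\leq m(A')\leq a\leq L^8\alpha,\qquad m(A'-A')\leq L^{15}m(A').
\end{equation}

\smallskip
\textit{Excluding very small doubling.} Let $A=A_i$ be a large colour and let $A_*\subset A$ be $\sigma$-compact. Suppose either that $A_*=A$, or that $m(A\setminus A_*)\leq2\alpha^5$ and $\alpha\geq k^{-2}$. We claim that
\begin{equation}\label{eq:notsmall}
m(A_*-A_*)>(\log L)^{20}m(A_*).
\end{equation}
Otherwise Lemma~\ref{lem:rect} applies to $A_*$, because $m(A_*)\leq L^8e^{-L}$ by \eqref{eq:core}. Let $V$ annihilate the span of the resulting character. Then $V$ has codimension one, and the cosets of $V$ which miss $A_*$ have total measure at least $\frac13$.

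If $A_*=A$, this gives $d_i\geq\frac13$. In the other case $\varphi(m(A))=2$, while on a coset missing $A_*$ the value $\varphi(a_i(U_x))$ is at most $1$ plus $k^3$ times the density of $A\setminus A_*$. Since $\alpha\leq1/k$, we get $d_i\geq\frac13-2k^3\alpha^5\geq\frac14$. Either way \eqref{eq:colours} fails, and the claim is proved.

\smallskip
\textit{The case $u\leq(\log L)^2$.} Here $L=\log k+u-2\leq2\log k$, so $\alpha\geq k^{-2}$. Fix a large colour $A$, with $V_0$ and $A'$ as above. Apply Lemma~\ref{lem:sep} to $A'$ with $X=A'+A'$ and $\theta=L^{-C_1}$, for a large constant $C_1$. By \eqref{eq:core} and Lemma~\ref{lem:PR}, we obtain a subspace $V$ of codimension $O(\log L)$ such that
\[
E=(A'+A')/2+V\quad\text{satisfies}\quad m(E)\leq L^{-5}.
\]
Use the refinement given by $V$, $W=V\cap V_0$ and $E$. The costly subspace $W$ is used only on the small set $E$, so $s=O(\log L)$. By \eqref{eq:heavy}, the set $T=S_W\cap E$ has
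\[
m(T)\leq2u^2(s+1)\alpha\leq(\log L)^6\alpha.
\]
Let $A_*=A'\cap A_W$. If $x\in A_*$ and $y\in A'$, then $(x+y)/2\in E$. Together with \eqref{eq:pop}, this shows that Lemma~\ref{lem:pop} applies to $A$, $T$ and $A_*$. It gives $m(A_*-A_*)\leq4(\log L)^{12}\alpha$. Since $m(A\setminus A_*)\leq2\alpha^5$ and $m(A_*)\geq\alpha/4$, this contradicts \eqref{eq:notsmall}.

\smallskip
\textit{The case $u>(\log L)^2$: doubling of whole colours.} Now $\sigma\leq e^{2-(\log L)^2}$, which is smaller than any fixed negative power of $L$. We first extend \eqref{eq:core} from $A'$ to $A$, by showing that every large colour satisfies
\begin{equation}\label{eq:whole}
m(nA-n'A)\leq L^C\alpha\qquad(1\leq n+n'\leq3).
\end{equation}
Apply Lemma~\ref{lem:sep} to $A'$ with $X=A'$ and $\theta=m(A')$. We obtain $V$ of codimension $O(L)$ with $m(A'+V)\leq L^{C_2}m(A')$. The cosets of $V$ in which $A'$ has density at least $\tau=\frac12L^{-C_2}$ contain at least half of $A'$. Their union therefore contains a compact set $Y$ of measure at least $\alpha/10$.

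For $x\in A$ and $y\in Y$, the coset $(x+y)/2+V$ contains the midpoints of $x$ with the points of $A'\cap(y+V)$. These lie outside $R$ and have density at least $\tau$ in it. Hence $\sigma(z+V)\geq\tau\geq8\sigma$ for almost every $z\in(A+Y)/2$. By \eqref{eq:heavy},
\[
m(Y)\leq m(A+Y)\leq C\tau^{-1}L^3\alpha\leq L^Cm(Y),
\]
and \eqref{eq:whole} follows from Lemma~\ref{lem:PR}.

\smallskip
\textit{The case $u>(\log L)^2$: removing many colours at once.} For a large colour $B$ put $M_B=(B+B)/2$. By \eqref{eq:notsmall} and Lemma~\ref{lem:PR} we have $m(M_B)\geq(\log L)m(B)$. All the $M_B$ lie in $G\setminus R$, which has measure $\sigma$. Summing over large colours and using Cauchy--Schwarz, we find
\[
\sum_{A,B}m(M_A\cap M_B)\geq\frac1\sigma\Big(\sum_Bm(M_B)\Big)^2\geq\frac{\log L}2\sum_Am(M_A).
\]
We may thus fix a large colour $A$, and list the large colours as $B_1,B_2,\dots$, in such a way that the numbers $\beta_l=m(M_A\cap M_{B_l})/m(M_A)$ satisfy
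\[
1\geq\beta_1\geq\beta_2\geq\cdots\quad\text{and}\quad\sum_l\beta_l\geq\tfrac12\log L.
\]
The terms with $\beta_l<\max(l^{-2},k^{-1})$ contribute less than $3$. So there is an index $j$ with
\begin{equation}\label{eq:j}
j\geq\tfrac14\log L\quad\text{and}\quad\beta_j\geq\max(j^{-2},k^{-1}).
\end{equation}
For $l\leq j$, the set $Y_l=(A+A)\cap(B_l+B_l)$ has measure at least $\beta_j\alpha/2$. The triangle inequality and \eqref{eq:whole} give
\[
m(B_l+A)\leq\frac{m(B_l-Y_l)\,m(Y_l+A)}{m(Y_l)}\leq\frac{L^C\alpha}{\beta_j}.
\]
Apply Lemma~\ref{lem:sep} to $A$ with $\theta=L^{-C_3}\beta_j$, for a large constant $C_3$. This is allowed because $\theta\geq L^{-C_3}/k\geq L^8\sigma/k\geq m(A)$. We obtain a subspace $V$ with
\[
m(B_l+V)\leq\tfrac12\quad(l\leq j),\qquad\codim V\leq C\log(L/\beta_j)\leq Cj,
\]
where the last inequality uses \eqref{eq:j}. For the partition into cosets of $V$, each of these $j$ colours contributes at least $\frac12$ to the left-hand side of \eqref{eq:colours}. Hence $j/2\leq\kappa(Cj+1)$, which is false once $\kappa$ is small enough. This contradiction shows that $\sigma=0$.
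\end{proof}

\section{Progressions in the integers}\label{sec:integers}

We now transfer Proposition~\ref{prop:main} to $[N]$. The limit object will satisfy the midpoint condition only almost everywhere. The following classical fact, in the spirit of \cite{Mueller}, restores it everywhere.

\begin{lemma}[Essential sumsets]\label{lem:ess}
Every measurable subset $B$ of a compact abelian group contains a $\sigma$-compact set $A$ of the same measure such that $1_B*1_B>0$ on $A+A$.
\end{lemma}

\begin{proof}
By \cite{IT} there is a lifting $X\mapsto X^\flat$ of the measurable sets which commutes with translations. Thus $X^\flat$ differs from $X$ by a null set, null sets are sent to $\varnothing$, and $(X\cap Y)^\flat=X^\flat\cap Y^\flat$. Take a $\sigma$-compact $A\subset B\cap B^\flat\cap-((-B)^\flat)$ of measure $m(B)$. If $x,y\in A$ and $z=x+y$, then $x\in B^\flat\cap(z-B)^\flat$. Hence $B\cap(z-B)$ is not null.
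\end{proof}

The essential point in the next statement is that the rank does not depend on $\eps$.

\begin{proposition}\label{prop:transfer}
For $k\geq1$ and $\rho,\eps\in(0,1)$ there exists $\delta>0$ such that the following holds with $D=\lceil Ck\log2\rho^{-1}\rceil$. For every midpoint $k$-colouring of $[N]$ with $|R|\geq\rho N$, there is a progression $Q\subset[N]$ of rank $D$ with $|Q|\geq\delta N$ and $|Q\setminus R|\leq\eps|Q|$.
\end{proposition}

\begin{proof}
Suppose that for each $n$ the statement fails with $\delta=1/n$, for some colouring $[N_n]=A_{1,n}\cup\dots\cup A_{k,n}\cup R_n$. A single point is a progression, so $N_n\to\infty$. Choose primes $p_n$ with $2N_n<p_n<4N_n$ and view $[N_n]$ inside $\Z/p_n\Z$. Relations $x+y=z+w$ in $[N_n]$ are the same there as in $\Z$.

\smallskip
\textit{The limit group.} We use a Fourier limit of the kind studied by Szegedy \cite{Szegedy}. All limits are taken along a fixed nonprincipal ultrafilter, and ``most $n$'' refers to it. The ultraproduct $\K$ of the fields $\Z/p_n\Z$ has characteristic zero. Given functions $f_n:\Z/p_n\Z\to[0,1]$ and $\xi=(\xi_n)\in\K$, put $\wh f(\xi)=\lim\wh{f_n}(\xi_n)$. By Parseval, $\sum_\xi|\wh f(\xi)|^2\leq1$.

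Do this for the sequences $1_{A_{i,n}}$ and $1_{R_n}$. Choose a countable $\Q$-subspace of $\K$ which contains $1$ and the supports of these $k+1$ limits, and let $G$ be its compact dual. Let $f_1,\dots,f_k,f_R\in L^2(G)$ be the functions with the given Fourier coefficients.

A trigonometric polynomial $P=\sum b_\xi\xi$ on $G$ gives functions $P_n(x)=\sum b_\xi e(\xi_nx/p_n)$, and for each of our sequences
\begin{equation}\label{eq:limit}
\lim\E_xf_n(x)P_n(x)=\int fP.
\end{equation}
The same holds for the constant sequence $1$. For most $n$ we have $(|P|^2)_n=|P_n|^2$, so $\int f|P|^2\geq0$ for all $P$. Hence $f_1,\dots,f_k,f_R$ are nonnegative almost everywhere.

The Fourier coefficient of $1_{[N_n]}$ at a residue $t$ with $0<|t|<p_n/2$ is $O(1/|t|)$. Its limit is therefore supported on $\Z\subset\K$, where it agrees with the Fourier transform of the arc $[0,\vartheta]\subset\R/\Z$, for $\vartheta=\lim N_n/p_n\geq\frac14$. Consequently
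\begin{equation}\label{eq:sum}
f_1+\dots+f_k+f_R=1_\Omega\quad\text{almost everywhere},
\end{equation}
where $\Omega$ has measure $\vartheta$ and is a union of cosets of $V_0=(\Q\cdot1)^\perp$. Also $\int f_R\geq\rho\vartheta$. We take Borel representatives with values in $[0,1]$.

Finally, $\sum_t\wh{1_{R_n}}(t)\wh{1_{A_{i,n}}}(-t/2)^2=0$ for all $i$ and $n$. If we keep only the $J$ frequencies where $|\wh{1_{R_n}}|$ is largest, then by Parseval the error is at most $J^{-1/2}$, uniformly in $n$. Taking the limit in $n$ and then in $J$ gives
\begin{equation}\label{eq:free}
\iint f_i(x)f_i(y)f_R\Big(\frac{x+y}2\Big)dx\,dy=0\qquad(1\leq i\leq k).
\end{equation}

\smallskip
\textit{Applying the main proposition.} Let $B_i=\{f_i>0\}$, and let $O_i$ be the open set of $z$ with $1_{B_i}*1_{B_i}(2z)>0$. By \eqref{eq:free}, $f_R=0$ almost everywhere on $O_i$. So we may choose a $\sigma$-compact set $R$ which agrees with $\{f_R>0\}$ up to a null set and misses every $O_i$. Take the subsets of the $B_i$ given by Lemma~\ref{lem:ess}, and shrink them to disjoint $\sigma$-compact sets $A_i$ with the same union up to a null set. Then $A_i\subset(A_i+A_i)/2\subset O_i$, so these sets and their midpoints avoid $R$.

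For a subspace $W\subset V_0$ of codimension at most $D$ in $G$, let $X_W$ be the union of the cosets of $W$ on which $f_R=1$ almost everywhere. We claim that some $X_W$ has positive measure.

If not, let $\cN$ be a Borel null set containing these countably many sets $X_W$, as well as the exceptional points of \eqref{eq:sum} and of the choices just made. There is a coset of $V_0$ inside $\Omega$ in which $\cN$ has density zero and $R$ has density at least $\rho$. Apply Proposition~\ref{prop:main} to it. We obtain a coset $x+W$, with $W\subset V_0$ of codimension at most $D$ in $G$, in which $\cN$ and all the $A_i$ have density zero. By \eqref{eq:sum}, $f_R=1$ almost everywhere on $x+W$. Then $x+W\subset X_W\subset\cN$, which is absurd. This proves the claim.

\smallskip
\textit{Returning to the integers.} Approximate $1_{X_W}$ in $L^2$ by a partial sum of its Fourier series, and normalize. This gives a trigonometric polynomial $P$, with frequencies in $W^\perp$, such that $\int|P|^2=1$ and $\int(1-f_R)|P|^2<\eps/4$. By \eqref{eq:limit}, for most $n$,
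\begin{equation}\label{eq:weight}
\E\,|P_n|^2\geq\tfrac34\quad\text{and}\quad\E\,(1-1_{R_n})|P_n|^2\leq\eps/4.
\end{equation}
The frequencies of $P$ together with $1$ generate a free abelian group of rank $d\leq D$. Let $\xi^{(1)},\dots,\xi^{(d)}$ be a basis, and let $\eta>0$ be small in terms of $P$, this basis and $\eps$.

For most $n$, the lattice generated by $\Z^d$ and $(\xi_n^{(j)}/p_n)_{j\leq d}$ has determinant $1/p_n$. Apply Lemma~\ref{lem:mink} to it and to the cube $[-\eta,\eta]^d$, and reduce modulo $\Z^d$. We obtain a progression $Q_n\subset\Z/p_n\Z$ of rank $d$ and size at least $(\eta/d)^dp_n$, such that $\xi_n^{(j)}v/p_n$ is within $\eta$ of an integer for all $j$ and all $v\in Q_n$.

By the choice of $\eta$, for most $n$, translation by any $v\in Q_n$ changes $|P_n|^2$ by at most $\eps/4$ at every point. So \eqref{eq:weight} gives
\[
\E_x\,|P_n(x)|^2\,\frac{|(x+Q_n)\setminus R_n|}{|Q_n|}\leq\frac\eps2.
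\]
Since $1$ is an integer combination of the $\xi^{(j)}$, the elements of $Q_n$ have residues of size $O(\eta p_n)$, with a constant depending on the basis. Hence $x+Q_n$ meets both $[N_n]$ and its complement for only a proportion $O(\eta)$ of the $x$. For small $\eta$, these $x$ contribute at most $\frac14$ to $\E\,|P_n|^2$.

Among the other $x$ there is thus one with $|(x+Q_n)\setminus R_n|\leq\eps|Q_n|$. This translate meets $R_n$, so it lies inside $[N_n]$, where it is a progression in $\Z$ as well. Its size is at least $(\eta/d)^dN_n$. For large $n$ this contradicts the choice of the colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be as in Proposition~\ref{prop:transfer}, and let $\eps$ be given by Proposition~\ref{prop:sparse} for rank $D$ and $k$ colours. Applying first Proposition~\ref{prop:transfer} and then Proposition~\ref{prop:sparse}, we find in $R$ a progression of rank $D+k$ and size at least $\delta(k,\rho)N$. It contains an arithmetic progression of length at least $(\delta N)^{1/(D+k)}$. This is at least $N^{1/(2D+2k)}$ once $N\geq\delta^{-2}$.
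\end{proof}

\section{Remarks and conclusion}\label{sec:remarks}

The proof shows more than Theorem~\ref{thm:main} states. For fixed $\rho$, the set $R$ contains a progression of rank $O(k)$ which fills a positive proportion of $[N]$, depending only on $k$ and $\rho$. By the first example of Section~\ref{sec:intro}, the rank cannot be lowered below $k+1$. Because of the limiting argument, we obtain no explicit value for this proportion or for $N_0(k,\rho)$.

We have determined the order of $c_k$ but not its asymptotic value. In view of Theorem~\ref{thm:sparse}, it is natural to ask whether $kc_k\to1$. Our argument cannot show this, since the initial increments may use a multiple of $k$ dimensions before any colour disappears. Nor does it improve the bound of \cite{ESS} in Roth's original question, where the set of forbidden midpoints is polynomially sparse.

\end{document}
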